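# A short proof of the Patkós–Tompkins bound for crown-free families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patkós and Tompkins proved that there are families of $(1+c+o(1))\binom{n}{\lfloor n/2\rfloor}$ subsets of $[n]$ with no six-element crown, where $c>0.22$ is an explicit constant. We give a one-page, self-contained proof with the same family and the same constant. A parity argument excludes the crown. The size of the family follows by reading one event first from the columns and then from the rows of a random matrix. Neither link graphs nor the enumeration of matrices by rank is needed.

## 1. Introduction

A family $\mathcal F\subseteq 2^{[n]}$ contains a *weak copy* of a poset $P$ if there is an injective order-preserving map $P\to\mathcal F$. Let $\operatorname{La}(n,P)$ be the largest size of a family with no weak copy of $P$. The crown $O_{2t}$ is the poset of height two whose Hasse diagram is a cycle of length $2t$. Thus a weak copy of $O_6$ consists of six distinct sets $A_1,A_2,A_3,B_{12},B_{13},B_{23}$ with $A_i,A_j\subset B_{ij}$.

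The asymptotic formula $\operatorname{La}(n,O_{2t})=(1+o(1))\binom n{\lfloor n/2\rfloor}$ was proved by Griggs and Lu [4] for even $t\ge4$, and by Lu [5] for odd $t\ge7$. For $O_6$, Griggs and Lu proved an upper bound with leading constant $1+1/\sqrt2$. Patkós and Tompkins showed that the constant $1$ fails in this case.

**Theorem 1** (Patkós–Tompkins [6, Theorem 1]). *Let $\Delta=\prod_{i\ge1}(1-2^{-i})$. Then*

$$
\operatorname{La}(n,O_6)\ge(1+c+o(1))\binom n{\lfloor n/2\rfloor},
\qquad\text{where}\qquad
c=\Delta\sum_{j=1}^\infty\frac{2^{-j}}{\prod_{i=1}^{j-1}(2^i-1)^2}>0.22 .
$$

I know of no other proof of this theorem and no better lower bound.

The construction labels the ground set by random vectors, an idea of Ellis, Ivan and Leader [1]. Grebennikov and Marciano [3] added a distinguished vector to exclude hexagons from two consecutive layers. The family used below is that of [6], except that its distinguished vector is also random. The averaging step (2) also comes from [6].

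**What is new.** We replace both main parts of the proof in [6].

1. *Excluding the crown.* In [6], copies of $O_6$ are classified and identified with triangles in link graphs. The components of those graphs are then determined. Here the six sets directly give the contradiction $0\not\equiv u\equiv u+u$.

2. *Counting the family.* In [6], the Gaussian-binomial formula for the number of matrices of each rank is quoted. It is converted into a limiting rank distribution and combined with two conditional probabilities. Here the only matrices we count are the invertible ones. The remaining terms of the series come from two elementary ratios, one for columns and one for rows. This also explains the square in the denominator.

Section 2 is the complete proof and uses no outside results. Sections 3 and 4 are by-products that are not needed for it. They give a simpler expression for $c$ and a shorter proof of Theorem 2 of [6]. We do not improve the value of $c$.

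## 2. Proof of Theorem 1

Let $n\ge2$, $k=\lfloor n/2\rfloor$ and $d=k+1$. Choose $u,v_1,\dots,v_n$ independently and uniformly from $\mathbb F_2^d$. For $S\subseteq[n]$ put $W(S)=\operatorname{span}\{v_x:x\in S\}$, and let

$$
\mathcal F=\Big\{A\in\tbinom{[n]}{k}:u\notin W(A)\Big\}\ \cup\ \Big\{B\in\tbinom{[n]}{k+1}:u\in W(B)\Big\}.
$$

### The family has no crown

Suppose that $A_1,A_2,A_3,B_{12},B_{13},B_{23}\in\mathcal F$ form a weak copy of $O_6$. Then the $A_i$ have size $k$ and the $B_{ij}$ have size $k+1$. Write $B_{12}=A_1\cup\{y\}$ and $B_{13}=A_1\cup\{z\}$. Since the six sets are distinct, we have $y\ne z$, $A_2\setminus A_1=\{y\}$ and $A_3\setminus A_1=\{z\}$. So $z\in B_{23}\setminus A_2$ and $y\in B_{23}\setminus A_3$, and therefore

$$
A_2=B_{23}\setminus\{z\},\qquad A_3=B_{23}\setminus\{y\},\qquad B_{23}\setminus A_1=\{y,z\}. \tag{1}
$$

Work modulo $W(A_1)$, so that $u\not\equiv0$. From $u\in W(B_{12})$ we get $u\equiv v_y$, and from $u\in W(B_{13})$ we get $u\equiv v_z$.

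Finally, $u=\sum_{x\in T}v_x$ for some $T\subseteq B_{23}$. The set $T$ lies in neither $A_2$ nor $A_3$, because these sets do not span $u$. By (1), $T\setminus A_1=\{y,z\}$. Hence

$$
u\equiv v_y+v_z\equiv u+u=0,
$$

a contradiction.

### The family is large

Let $W'=\operatorname{span}(v_1,\dots,v_{d-1})$ and $W=\operatorname{span}(v_1,\dots,v_d)$. Since $W'\subseteq W$ and $\binom nk\ge\binom n{k+1}$,

$$
\mathbb E|\mathcal F|=\binom nk\Pr(u\notin W')+\binom n{k+1}\Pr(u\in W)
\ \ge\ \binom n{k+1}\big(1+\Pr(u\in W\setminus W')\big). \tag{2}
$$

Some outcome has $|\mathcal F|\ge\mathbb E|\mathcal F|$, and $\binom n{k+1}\sim\binom nk$. So it suffices to show that $\Pr(u\in W\setminus W')\to c$. Put

$$
\alpha_j=\Pr(\operatorname{codim}W=j,\ W'\ne W),\qquad
\beta_j=\Pr(\operatorname{codim}W=j,\ W'=W).
$$

When $W'\neq W$, the set $W\setminus W'$ is half of $W$. Thus

$$
\Pr(u\in W\setminus W')=\sum_{j\ge0}2^{-j-1}\alpha_j. \tag{3}
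$$

Let $M$ be the matrix with columns $v_1,\dots,v_d$, and let $1\le j\le d$. We look at the event $W'\ne W$ in two ways.

*Columns.* Given $\operatorname{codim}W'=j$, the last column lies in $W'$ with probability $2^{-j}$. Otherwise it lowers the codimension to $j-1$. Hence

$$
\beta_j=\frac{\alpha_{j-1}}{2^j-1}. \tag{4}
$$

*Rows.* We have $W'\ne W$ exactly when some linear functional is $0$ on $v_1,\dots,v_{d-1}$ and $1$ on $v_d$. This says that $(0,\dots,0,1)$ lies in the row space of $M$. Given $\operatorname{codim}W=j$, the row space contains $2^{d-j}-1$ of the nonzero vectors and misses the other $2^d-2^{d-j}$. All nonzero vectors are equally likely to lie in it, because right multiplication by a fixed invertible matrix preserves the distribution and the rank of $M$. Hence

$$
\alpha_j=\frac{2^{d-j}-1}{2^d-2^{d-j}}\,\beta_j=\frac{1-2^{j-d}}{2^j-1}\,\beta_j. \tag{5}
$$

Now $\alpha_0$ is the probability that each column lies outside the span of the earlier ones, so $\alpha_0=\prod_{i=1}^d(1-2^{-i})\to\Delta$. By (4) and (5), for each fixed $j$,

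$$
\alpha_j\longrightarrow\frac{\Delta}{\prod_{i=1}^{j}(2^i-1)^2}\qquad(d\to\infty).
$$

The terms of (3) with $j\ge J$ sum to at most $2^{-J}$ for every $d$. So (3) tends to $c$, as required.

For the numerical bound, note that

$$
\Delta\ge\tfrac12\cdot\tfrac34\cdot\tfrac78\cdot\tfrac{15}{16}\Big(1-\sum_{i\ge5}2^{-i}\Big)=\tfrac{4725}{16384}>0.288 .
$$

The first three terms of the series then give $c>0.288\left(\frac12+\frac14+\frac1{72}\right)=0.22$. ∎

## 3. A simpler expression for the constant

We kept track of the codimension only to obtain $c$ in the form stated in [6]. Without it, the row argument gives the density from a single recurrence.

**Proposition 2.** *We have*

$$
1+c=2\sum_{t\ge0}(-1)^t\,2^{-t(t+1)/2}=1+\frac14-\frac1{32}+\frac1{512}-\frac1{16384}+\dots=1.220643\ldots
$$

*Proof.* Let $u,v_1,v_2,\dots$ be independent and uniform in $\mathbb F_2^d$, and put $p_m=\Pr(u\in\operatorname{span}(v_1,\dots,v_m))$. The column space of the matrix $(v_1,\dots,v_m)$ has expected size $2^dp_m$, and hence so does its row space. As in the row argument above,

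$$
1-p_{m-1}=\Pr\big(v_m\notin\operatorname{span}(v_1,\dots,v_{m-1})\big)=\frac{2^dp_m-1}{2^m-1}.
$$

For fixed $t\ge0$ and $d\to\infty$, this reads

$$
p_{d+t-1}=1-2^{-t}p_{d+t}+o(1). \tag{6}
$$

Applying (6) with $t=1,\dots,T$ gives

$$
p_d=\sum_{t=0}^{T-1}(-1)^t2^{-t(t+1)/2}+(-1)^T2^{-T(T+1)/2}p_{d+T}+o(1).
$$

Since $0\le p_{d+T}\le1$ and $T$ is arbitrary, $p_d$ tends to $\theta=\sum_{t\ge0}(-1)^t2^{-t(t+1)/2}$. By (6) with $t=0$, we have $p_{d-1}\to1-\theta$. Section 2 showed that $p_d-p_{d-1}\to c$, so $1+c=2\theta$. ∎

In particular, both layers of $\mathcal F$ have limiting expected density $\theta=0.6103\ldots$.

The equality of the two series is also a special case of Heine's classical transformation, and I claim no novelty for it as an identity. Ratio recurrences for the rank distribution itself appear in work of Fulman and Goldstein [2], who start from the explicit formula for that distribution.

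## 4. Infinitely many minimal posets

Let $e(P)$ be the largest $r$ such that no union of $r$ consecutive layers of a Boolean lattice contains a weak copy of $P$. Let $\pi^-(P)=\liminf_{n}\operatorname{La}(n,P)/\binom n{\lfloor n/2\rfloor}$.

**Theorem 3** (Patkós–Tompkins [6, Theorem 2]). *Infinitely many pairwise nonisomorphic posets are minimal, under weak containment, among the posets $P$ with $e(P)=1<\pi^-(P)$.*

The proof in [6] uses a second random construction and Erdős's graphs of large girth and chromatic number. We keep its doubling of vertices and its final minimality argument. The parity argument lets us use the same family $\mathcal F$ and plain odd cycles.

For a graph $G$, let $P_G$ be the poset on $V(G)\cup E(G)$ in which each edge lies above its two ends. As in [6], we use the following theorem of Griggs and Lu [4]: if $H$ is a bipartite graph with at least one edge, then $\operatorname{La}(n,P_H)=(1+o(1))\binom n{\lfloor n/2\rfloor}$.

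*Proof of Theorem 3.* Let $m\ge3$ be odd. Let $G$ have vertices $a_i,a_i'$ for $i\in\mathbb Z_m$, with all four edges between $\{a_i,a_i'\}$ and $\{a_{i+1},a_{i+1}'\}$ for each $i$. The poset $P_G$ embeds in two consecutive layers and is not an antichain, so $e(P_G)=1$.

Suppose that $\mathcal F$ contains a weak copy of $P_G$. The vertices map to $k$-sets $A_i,A_i'$. Each edge maps to a $(k+1)$-set, which is the union of the images of its ends. Fix $i$, and let $X$ be the image of any of the four common neighbours of $a_i$ and $a_i'$.

- We have $A_i\cap A_i'\subseteq X$. Indeed, an element $r\in (A_i\cap A_i')\setminus X$ would give $A_i\cup X=X\cup\{r\}=A_i'\cup X$, so two edges would have the same image.
- We have $|A_i'\setminus A_i|=1$. Indeed, $X$ misses only one element of $A_i'$ and has only one element outside $A_i$. So $|A_i'\setminus A_i|\ge2$ would force $|A_i'\setminus A_i|=2$ and $X\setminus A_i\subset A_i'\setminus A_i$. This leaves only two values for the four distinct sets $A_i\cup X$.

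Thus the sets $A_i\cap A_i'$ have size $k-1$ and each is contained in the next, so they all equal one set $R$. Write $A_i=R\cup\{x_i\}$. Some subset of $A_i\cup A_{i+1}$ has labels summing to $u$, and it must contain both $x_i$ and $x_{i+1}$. Hence

$$
u\equiv v_{x_i}+v_{x_{i+1}}\pmod{W(R)}\qquad(i\in\mathbb Z_m).
$$

Since $m$ is odd, adding these congruences gives $u\in W(R)\subseteq W(A_i)$, a contradiction. Therefore $\pi^-(P_G)\ge1+c$.

Choose a minimal weak subposet $Q$ of $P_G$ with $e(Q)=1<\pi^-(Q)$. Suppose that $|Q|<m$. Then, for some $i$, the copy of $Q$ uses none of the four edges between $\{a_i,a_i'\}$ and $\{a_{i+1},a_{i+1}'\}$. Deleting these edges leaves a bipartite graph $H$, and $Q$ is weakly contained in $P_H$. The Griggs–Lu theorem gives $\pi^-(Q)\le1$, a contradiction. So $|Q|\ge m$, and there are minimal posets of arbitrarily large size. ∎

## References

[1] D. Ellis, M.-R. Ivan and I. Leader, *Turán densities for daisies and hypercubes*, Bull. London Math. Soc. (2024); arXiv:2401.16289.

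[2] J. Fulman and L. Goldstein, *Stein's method and the rank distribution of random matrices over finite fields*, Ann. Probab. 43 (2015), 1274–1314.

[3] A. Grebennikov and J. P. Marciano, *$C_{10}$ has positive Turán density in the hypercube*, J. Graph Theory 109 (2025), 31–34; arXiv:2402.19409.

[4] J. R. Griggs and L. Lu, *On families of subsets with a forbidden subposet*, Combin. Probab. Comput. 18 (2009), 731–748.

[5] L. Lu, *On crown-free families of subsets*, J. Combin. Theory Ser. A 126 (2014), 216–231; arXiv:1206.6258.

[6] B. Patkós and C. Tompkins, *Crown-free families and forbidden subposets with $e(P)\in\{1,2\}$*, arXiv preprint, August 2026.
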